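\documentclass{article}
\usepackage[a4paper, total={6in, 9in}]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bbO}{\mathbb{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\GK}{\mathrm{GK}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Lg}{\Lambda_{(g)}}
\newcommand{\bfc}{\mathbf{c}}
\newcommand{\bfd}{\mathbf{d}}
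\newcommand{\bfe}{\mathbf{e}}
\newcommand{\bfh}{\mathbf{h}}
\newcommand{\bfl}{\boldsymbol{\ell}}
\newcommand{\bfq}{\mathbf{q}}
\newcommand{\bfv}{\mathbf{v}}
\newcommand{\bfx}{\mathbf{x}}
\newcommand{\bfy}{\mathbf{y}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ovl}{\overline}
\newcommand{\ehd}{\overset{\bullet}=}

\title{A Short Classification of the Maximal Orders\\ in the Sklyanin Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $S$ be a 3-dimensional Sklyanin algebra whose associated automorphism has
infinite order, and let $g\in S_3$ be its central element. Hipwood, building on
work of Rogalski, Sierra and Stafford, proved that every maximal $S$-order not
contained in $\Bbbk+gS$ comes from blowing up $S$ at a virtually effective divisor
of degree at most 2.

We give a short proof of this theorem and of its converse, for $S$ and all of its
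Veronese subrings at once. Blowups, effective or not, are obtained from stabilisers
of lattices in a deformed point module. The theory of sporadic ideals is replaced by
a direct argument with the finite dual. No earlier result on noncommutative blowups
is used.
\end{abstract}

\tableofcontents

\section{Introduction}

The Sklyanin algebra is the coordinate ring of the generic noncommutative projective
plane, and the maximal orders inside it play the part of normal surfaces lying over
that plane. These orders have been classified, but the proof is spread over four long
works \cite{Ro,RSS,RSS2,Hi}. The purpose of this paper is to prove the classification
directly. We begin by stating it, and then compare our argument with the existing one.

\subsection{First definitions}

All algebras are over an algebraically closed field $\Bbbk$ of arbitrary
characteristic, and $\dim$ means $\dim_\Bbbk$. An $\mathbb N$-graded algebra $A$ is
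\emph{connected graded (cg)} when $A_0=\Bbbk$ and every $A_n$ is finite dimensional.
We write $A^{(d)}=\bigoplus_n A_{dn}$ for the Veronese subrings of $A$, and $X\ehd Y$
when two graded spaces agree in all large degrees.

A graded Ore domain $A$ is an \emph{order} in its graded quotient ring
$Q=Q_\gr(A)$. Two orders $A,A'$ in $Q$ are \emph{equivalent} if $aAb\subseteq A'$ and
$a'A'b'\subseteq A$ for some nonzero $a,b,a',b'\in Q$. An order that is not properly
contained in an equivalent order is a \emph{maximal order}. If $A\subseteq R$ are
orders in $Q$ and $A$ is not properly contained in an equivalent order inside $R$,
then $A$ is a \emph{maximal $R$-order}.

Let $\sigma$ be an automorphism of a smooth projective curve $E$. For an invertible
sheaf $\LL$ put $\LL_n=\LL\otimes\sigma^*\LL\otimes\dots\otimes(\sigma^{n-1})^*\LL$,
and let $B(E,\LL,\sigma)=\bigoplus_{n\geq0}H^0(E,\LL_n)$ be the twisted homogeneous
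coordinate ring. For a divisor $\bfx$ put $\bfx^\sigma=\sigma^{-1}(\bfx)$ and
$[\bfx]_n=\bfx+\bfx^\sigma+\dots+\bfx^{\sigma^{n-1}}$.

\subsection{The main results}

\begin{hypothesis}[Standing Assumption]\label{hyp}
$S$ is a 3-dimensional Sklyanin algebra with central element $g\in S_3$. Thus $S$ is a
cg domain and $S/gS=B(E,\LL,\sigma)$, with $E$ a smooth elliptic curve and
$\deg\LL=3$. The order of $\sigma$ is infinite.
\end{hypothesis}

Let $S_{(g)}$ be the localisation of $S$ at the homogeneous elements outside $gS$. A
bar denotes the image in $S_{(g)}/gS_{(g)}$. A graded subspace $X\subseteq S_{(g)}$ is
\emph{$g$-divisible} if $X\cap gS_{(g)}=gX$. The following notions are those of
\cite{RSS,Hi}.

\begin{definition}\label{vblowup}
A divisor $\bfx$ on $E$ is \emph{($\sigma$-)virtually effective} if $[\bfx]_n\geq0$
for all $n\gg0$. A \emph{virtual blowup of $S$ at $\bfx$} is a $g$-divisible cg
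subalgebra $F\subseteq S_{(g)}$ such that:
\begin{enumerate}[(1)]
\item $F$ is a maximal order in $Q_\gr(S)$, and $F\cap S$ is a maximal $S$-order;
\item $F\cap S$ contains an ideal $K$ of $F$ for which the Gelfand--Kirillov dimension
$\GK(F/K)$ is at most 1;
\item $\ovl F\ehd B(E,\LL(-\bfx),\sigma)$.
\end{enumerate}
Virtual blowups of $T=S^{(3)}$ are defined in the same way, with $(T,\LL_3,\sigma^3)$
in place of $(S,\LL,\sigma)$. Here $T$ is regraded so that $g\in T_1$.
\end{definition}

\begin{theorem}[Theorem~\ref{main}]\label{main intro}
Let $d\geq1$ and let $U$ be a cg maximal $S^{(d)}$-order with $\ovl U\neq\Bbbk$.
\begin{enumerate}[(1)]
\item If $3\nmid d$, then $U=(F\cap S)^{(d)}$ for a virtual blowup $F$ of $S$ at a
$\sigma$-virtually effective divisor $\bfx$ with $0\leq\deg\bfx\leq2$.
\item If $d=3e$, then $U=(F\cap T)^{(e)}$ for a virtual blowup $F$ of $T$ at a
$\sigma^3$-virtually effective divisor $\bfx$ with $0\leq\deg\bfx\leq8$.
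\end{enumerate}
Moreover $F^{(d)}$, respectively $F^{(e)}$, is the only maximal order that contains
$U$ and is equivalent to it.
\end{theorem}

Part (1) is Hipwood's classification \cite[Theorems~1.7 and~1.10]{Hi}, and part (2) is
\cite[Theorem~8.11]{RSS}. We also recover the converse, which is due to the same
authors.

\begin{theorem}[Theorem~\ref{converse}]\label{converse intro}
For every divisor $\bfx$ as in Theorem~\ref{main intro}(1) there is a virtual blowup
$F$ of $S$ at $\bfx$ such that $(F\cap S)^{(d)}$ is a maximal $S^{(d)}$-order whenever
$3\nmid d$. For every $\bfx$ as in Theorem~\ref{main intro}(2) there is a virtual
blowup $F$ of $T$ at $\bfx$ such that $(F\cap T)^{(e)}$ is a maximal $T^{(e)}$-order
for all $e\geq1$.
\end{theorem}

\subsection{History and motivation}

Noncommutative planes were classified by Artin, Tate and Van den Bergh
\cite{ATV1,ATV2}, and noncommutative curves by Artin and Stafford \cite{AS}. Artin's
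programme for surfaces \cite{Ar} asks in particular for the algebras birational to
$S$. Van den Bergh \cite{VdB} introduced noncommutative blowing up at the level of
categories. Rogalski \cite{Ro} constructed blowup subalgebras $T(\bfd)\subseteq T$ at
effective divisors of degree at most 7, and showed that they are the maximal orders in
$T$ that are generated in degree 1. Rogalski, Sierra and Stafford added the eighth
point in \cite{RSS2} and classified maximal $T$-orders in \cite{RSS}. Hipwood
\cite{Hi,Hi2} then passed from $T$ to $S$.

Hipwood's proof, which is the only one we know of, has four substantial parts. First,
the effective blowups are defined by generators and shown to be $g$-divisible; for
$S(p+q)$ this takes a semicontinuity argument on Grassmannians. Second, each
$g$-divisible order is shown to be equivalent to an effective blowup. This rests on the
study of right ideals in \cite{RSS2,RSS}, and through it on the local structure theory
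of \cite{VV,VdB}. Third, maximal orders are analysed as endomorphism rings of reflexive
modules, using the Auslander--Gorenstein and Cohen--Macaulay conditions. Fourth, the
hypothesis of $g$-divisibility is removed using the existence of minimal sporadic
ideals \cite[Theorem~8.8]{RSS2}.

\subsection{The proofs}

We use none of these four results. Beyond Hypothesis~\ref{hyp}, Riemann--Roch and
textbook ring theory, we quote two older theorems: the simplicity of $S[g^{-1}]_0$,
and the Artin--Stafford description of noncommutative elliptic curves. They are stated
in Section~\ref{background}. Two ideas take the place of the rest.

The first is to define blowups by linear conditions instead of by generators. We
construct a graded module $W$ such that $W/gW$ is a point module extending infinitely
in both directions, and we take the stabiliser of a lattice in $W$. It is
$g$-divisible by construction, and counting the conditions that define it determines
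its image modulo $g$. Effective and non-effective divisors are treated alike.
Conversely, a $g$-divisible order of strictly smaller growth always preserves a
lattice, so we can blow up one step at a time until we reach an equivalent order.

The second is to regard $H=S/(g-1)S$ as a finitely generated module over a
\emph{commutative} polynomial ring, generated by one left and one right
multiplication. A short $\Tor$ computation then shows that every subalgebra birational
to $H$ has a smallest nonzero ideal. This removes the hypothesis of $g$-divisibility,
and it gives a formula for the maximal order $F$.

Several ingredients come from elsewhere. Lemma~\ref{two sided} is a mild extension of
\cite[Lemma~8.6]{RSS}, and the finiteness properties of subalgebras that we draw from
it were first proved, by another method, in \cite{RSS3}. For subalgebras of
$S[g^{-1}]_0$ the conclusion of Theorem~\ref{smallest} is known from \cite{RSS}, where
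it depends on the theory of blowups; our contribution is the direct proof.
Lemma~\ref{same growth} is a variant of \cite[Proposition~2.16]{RSS}, proved here by a
Bernstein-type multiplicity count. Proposition~\ref{reduction} follows the plan of
\cite[Section~7]{Ro} and \cite[Section~8]{RSS}. The module $W$ is built by algebraic
microlocalisation in the manner of \cite{AVV}, and is a small piece of the local
structure found in \cite{VV,VdB}. Our lattices are modelled on points of the Sato
Grassmannian. For rings of differential operators, stabilisers of subspaces appear in
the work of Cannings and Holland \cite{CH}.

\subsection{Layout and intermediate results}

Section~\ref{background} sets up notation that covers $S$ and $T$ together.
Section~\ref{prelims} produces the smallest ideal (Theorem~\ref{smallest}).
Section~\ref{blowups} constructs blowups as stabilisers
(Proposition~\ref{stabiliser}). Section~\ref{gdiv} shows that every $g$-divisible
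order lies in an equivalent virtual blowup (Theorem~\ref{envelope} and
Proposition~\ref{F}), and Section~\ref{arbitrary} deduces the main theorems.
Section~\ref{examples} revisits two algebras from \cite{Hi}.

\section{Background}\label{background}

\subsection{The algebras $S$ and $T$}

\begin{notation}\label{Lambda}
From now on $\Lambda$ is either $S$ or $T$. When $\Lambda=T$ we rename $\LL_3$ and
$\sigma^3$ as $\LL$ and $\sigma$, so that $\Lambda/g\Lambda=B(E,\LL,\sigma)$ in both
cases. Put $\gamma=\deg g$ and $\mu=\deg\LL$. Thus $(\gamma,\mu)$ is $(3,3)$ for $S$
and $(1,9)$ for $T$. Let $Q=Q_\gr(\Lambda)$. Veronese subrings of $Q$ keep the grading
of $Q$.
\end{notation}

Domains of finite Gelfand--Kirillov dimension are Ore, so we may clear denominators
freely. In particular, orders $A\subseteq A'$ are equivalent exactly when
$aA'b\subseteq A$ for some nonzero homogeneous $a,b\in A$. Replacing $a,b$ by
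$a^d,b^d$ shows that $A^{(d)}$ and $A'^{(d)}$ are then equivalent too.

Each nonzero homogeneous $q\in Q$ is $g^{\nu(q)}$ times a unit of $\Lg$, for a unique
integer $\nu(q)$, and $\nu(qq')=\nu(q)+\nu(q')$. We have
$\Lg/g\Lg=\Bbbk(E)[t,t^{-1};\sigma]$, where $tf=f^\sigma t$ and
$f^\sigma=f\circ\sigma$. For a graded $\Bbbk[g]$-submodule $X\subseteq\Lg$ put
\[
\widehat X=\{a\in\Lg\mid g^ia\in X\text{ for some }i\geq0\}.
\]
Then $X$ is $g$-divisible if and only if $X=\widehat X$, and in that case
$\ovl X=X/gX$.

Put $H=\Lambda/(g-1)\Lambda$, and write $a\mapsto a^\flat$ for the quotient map. It is
injective on each $\Lambda_n$. The filtration $H_{\leq n}=(\Lambda_{\leq n})^\flat$ has
$\gr\,H=\ovl\Lambda$, so $H$ is a domain. More generally, $\gr\,V^\flat=\ovl V$ for
any $g$-divisible subalgebra $V\subseteq\Lambda$, in the induced filtration. Indeed,
if the top component of $v\in V$ is divisible by $g$, then we can divide that
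component by $g$ without leaving $V$ or changing $v^\flat$.

Let $J\subseteq\Lambda$ be a graded $\Bbbk[g]$-submodule and let $a\in\Lambda$ be
homogeneous. Then
\begin{equation}\label{flat}
a^\flat\in J^\flat\ \Longrightarrow\ a\in\widehat J.
\end{equation}
To see this, note that $H$ is $\Z/\gamma\Z$-graded. So $a^\flat=b^\flat$ for some
$b\in J$ whose components have degrees congruent to $\deg a$ modulo $\gamma$.
Multiplying these components by powers of $g$, we may take $b$ homogeneous of degree
$\deg a+i\gamma$ with $i\geq0$. Then $b=g^ia$.

Here is the first result that we quote.

\begin{theorem}[{\cite[Theorem~7.3]{ATV2}}]\label{simple}
Under Hypothesis~\ref{hyp}, the ring $S[g^{-1}]_0$ is simple.
\end{theorem}

This infinite dimensional ring is a subalgebra of $H$. Hence \emph{$H$ has no nonzero
finite dimensional modules}, which is all that we need from the theorem.

\subsection{Twisted homogeneous coordinate rings}

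Write $H^0(\bfd)=\{f\in\Bbbk(E)^\times\mid \dv f+\bfd\geq0\}\cup\{0\}$. By
Riemann--Roch, this space has dimension $\deg\bfd$ when $\deg\bfd\geq1$, and the linear
system $|\bfd|$ has no base points when $\deg\bfd\geq2$. Since $\sigma$ has infinite
order, it is translation by a point of infinite order, and all its orbits are infinite.

For a divisor $\bfh$ of positive degree put
\[
B(\bfh)=\bigoplus_{n\geq0}H^0([\bfh]_n)\,t^n\subseteq\Bbbk(E)[t,t^{-1};\sigma].
\]
Then $\ovl\Lambda=B(\bfl)$ for a divisor $\bfl$ of degree $\mu$, and
$B(E,\LL(-\bfx),\sigma)=B(\bfl-\bfx)$. If $t$ is replaced by $ft$, then the same ring
$B(\bfh)$ is described by the divisor $\bfh+\dv f$.

Extend $[\bfh]_n$ to $n\in\Z$ by the rule $[\bfh]_{n+m}=[\bfh]_n+[\bfh]_m^{\sigma^n}$.
When $\bfh$ is understood, put $Z(b)=\dv f+[\bfh]_n$ for $b=ft^n\neq0$. Then
\begin{equation}\label{Z}
Z(bb')=Z(b)+Z(b')^{\sigma^n},\qquad\text{and}\qquad b\in B(\bfh)\iff Z(b)\geq0.
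\end{equation}

\begin{lemma}\label{saturated}
Let $B=B(\bfh)$ and $b=ft^n$ with $n\in\Z$. If $B_mbB_m\subseteq B$ for some $m\geq2$,
then $b\in B$. In particular, a graded subalgebra of $\Bbbk(E)[t,t^{-1};\sigma]$ that
equals $B$ in large degrees is contained in $B$.
\end{lemma}
\begin{proof}
Assume $b\neq0$ and let $p\in E$. Choose $b_1,b_2\in B_m$ so that $Z(b_1)$ and
$Z(b_2)^{\sigma^{m+n}}$ avoid $p$. As $Z(b_1bb_2)\geq0$, the coefficient of $p$ in
$Z(b)^{\sigma^m}$ is nonnegative.
\end{proof}

The second result that we quote is a case of \cite[Theorem~5.11]{AS}, in the form given
in \cite[Theorem~3.1]{RSS}.

\begin{theorem}[Artin--Stafford]\label{curves}
Let $A$ be a finitely generated cg algebra with
$Q_\gr(A)=\Bbbk(E)[t,t^{-1};\sigma]$, where $\sigma$ is an automorphism of infinite
order of the elliptic curve $E$. Then there are divisors $\bfv$ and $\bfc$, with
$\deg\bfv>0$ and $\bfc\geq0$, such that $A_n=H^0([\bfv]_n-\bfc)\,t^n$ for all $n\gg0$.
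\end{theorem}

\section{Preliminary results}\label{prelims}

\subsection{Finiteness over polynomial rings}

Two elements $x,y$ of an algebra make it a module over the commutative polynomial ring
$\Bbbk[X,Y]$, by $X\cdot a=xa$ and $Y\cdot a=ay$.

\begin{lemma}\label{two sided}
Let $x,y\in B=B(\bfh)$ be nonzero and homogeneous, of positive degrees $r$ and $s$.
Then $B$ is a finitely generated $\Bbbk[X,Y]$-module.
\end{lemma}
\begin{proof}
By (\ref{Z}), the subspaces $xB_{n-r}$ and $B_{n-s}y$ of $B_n$ are given by the
conditions $Z(b)\geq Z(x)$ and $Z(b)\geq Z(y)^{\sigma^{n-s}}$. For $n\gg0$ these two
divisors have disjoint supports, so the subspaces meet in dimension $(n-r-s)\deg\bfh$.
Their sum therefore has dimension $n\deg\bfh=\dim B_n$. Thus $B/(xB+By)$ is finite
dimensional, and the graded Nakayama lemma applies.
\end{proof}

\begin{cor}\label{finite}
\begin{enumerate}[(1)]
\item For homogeneous $x,y\in\Lambda\setminus g\Lambda$ of positive degree, $\Lambda$
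is a finitely generated $\Bbbk[g,X,Y]$-module.
\item Let $A$ be a subalgebra of $H$ or of $B(\bfh)$. For any
$x,y\in A\setminus\Bbbk$, it is a finitely generated $\Bbbk[X,Y]$-module.
\item Any such $A$ is a finitely generated noetherian algebra, and
$\dim A/(xA+Ay)<\infty$ for all nonzero $x,y\in A$. In particular, its nonzero ideals
have finite codimension.
\end{enumerate}
\end{cor}
\begin{proof}
Part (1) follows from Lemma~\ref{two sided} by Nakayama's lemma. For (2), apply
Lemma~\ref{two sided} to the leading terms of $x$ and $y$ and lift the generators.
This shows that $H$, or $B(\bfh)$, is a noetherian $\Bbbk[X,Y]$-module, and $A$ is a
submodule.

For (3) we may assume that $A\neq\Bbbk$ and $x,y\notin\Bbbk$. The last two assertions
are immediate from (2). Now take $y=x$. Then $x$ and a set of module generators
generate $A$ as an algebra. Every one-sided ideal containing $x$ is a
$\Bbbk[X,Y]$-submodule, and $x\in A\setminus\Bbbk$ is arbitrary, so $A$ is noetherian.
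\end{proof}

\begin{definition}\label{admissible}
A graded subalgebra $V\subseteq\Lambda$ is \emph{admissible} if it is $g$-divisible
and $Q_\gr(V)=Q$. It has \emph{type $\bfx$} if, in addition, $\deg\bfx<\mu$ and
$\ovl V\ehd B(\bfl-\bfx)$.
\end{definition}

Let $V$ be admissible. A homogeneous unit of $\Lg$ is a fraction $ab^{-1}$ with
$a,b\in V$ and $\nu(a)=\nu(b)$, and after cancelling powers of $g$ we have
$\ovl a,\ovl b\neq0$. So $Q_\gr(\ovl V)=\Bbbk(E)[t,t^{-1};\sigma]$. By
Corollary~\ref{finite} and Theorem~\ref{curves},
\begin{equation}\label{Vbar}
\ovl V_n=H^0([\bfv]_n-\bfc)\,t^n\quad\text{for }n\gg0,\qquad\text{where }\deg\bfv>0.
\end{equation}
In particular $\dim V_n$ is unbounded.

\subsection{The smallest ideal}

In this subsection $A=C^\flat$, where $C\subseteq\Lambda$ is an order in $Q$. For each
finite dimensional subspace $D\subseteq H$ there are then nonzero $c,c'\in A$ with
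$Dc\subseteq A$ and $c'D\subseteq A$. A module is \emph{locally finite} if it is the
union of its finite dimensional submodules.

\begin{lemma}\label{key}
Let $M$ be a locally finite left or right $A$-module on which every nonzero element of
$A$ acts with finite dimensional kernel. Then $\dim M<\infty$.
\end{lemma}
\begin{proof}
By symmetry we treat left modules. On a finite dimensional submodule, the kernel and
cokernel of $0\neq y\in A$ have equal dimension. Passing to the limit gives
$\dim M/yM<\infty$.

Fix $x\in A\setminus\Bbbk$. By Corollary~\ref{finite}, $H=\Bbbk[x]\,D\,\Bbbk[x]$ with
$\dim D<\infty$. Choose $0\neq c\in A$ with $Dc\subseteq A$. The hypotheses survive
factoring out a finite dimensional submodule of $M$, so we may assume that $cM=M$. The
natural map $\iota:M\to H\otimes_AM$ is then onto, because its target is spanned by
tensors
\[
x^ih\otimes cm=1\otimes(x^ihc)m,\qquad h\in D,\ m\in M.
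\]
So $H\otimes_AM$ is locally finite over $A$. Each of its cyclic $H$-submodules
$Hm=\Bbbk[x]D\Bbbk[x]m$ is therefore finite dimensional, and hence zero by
Theorem~\ref{simple}. Thus $\iota=0$, and the connecting map
\[
\Tor_1^A(H/A,M)\longrightarrow M
\]
is a surjection of left $A$-modules. Since $M$ is locally finite, it now suffices to
show that this $\Tor$ group is finitely generated over $\Bbbk[x]$.

Let $X$ act on $H/A$ as left multiplication by $x$. Then $H/A$ is a finitely generated
right module over the noetherian ring $A[X]$, and it is torsion over $A$. Any module
with these two properties is a quotient of a finite direct sum of modules $(A/yA)[X]$
with $y\neq0$, and the kernel has the same two properties. So there are an exact
sequence $0\to P'\to P_0\to H/A\to0$ and a surjection $P_1\to P'$, where $P_0$ and
$P_1$ are such direct sums. Now
\[
\Tor_1^A((A/yA)[X],M)=\ker(y|_M)[X]\quad\text{and}\quad
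(A/yA)[X]\otimes_AM=(M/yM)[X]
\]
are finitely generated over $\Bbbk[X]$. Hence so are the outer terms, and therefore the
middle term, of the exact sequence
\[
\Tor_1^A(P_0,M)\longrightarrow\Tor_1^A(H/A,M)\longrightarrow P'\otimes_AM.\qedhere
\]
\end{proof}

\begin{theorem}\label{smallest}
The algebra $A$ has a smallest nonzero ideal, and this ideal has finite codimension.
\end{theorem}
\begin{proof}
Let $M$ be the space of linear forms on $A$ that vanish on some nonzero ideal. It is a
bimodule under $(yfx)(a)=f(xay)$. By Corollary~\ref{finite}(3) it is the finite dual of
$A$, and is locally finite on both sides.

For $0\neq y\in A$, the kernel of $y$ acting on the left is the right submodule
$M_y=\{f\in M\mid f(Ay)=0\}$. The kernel of $0\neq x\in A$ acting on the right of $M_y$
consists of forms on $A/(xA+Ay)$, so it is finite dimensional by
Corollary~\ref{finite}(3). Lemma~\ref{key} for right modules gives $\dim M_y<\infty$.
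Lemma~\ref{key} for left modules now gives $\dim M<\infty$.

So the codimensions of the nonzero ideals of $A$ are bounded. Let $I$ attain the
largest codimension. For any nonzero ideal $J$ we have $I\cap J\neq0$, whence
$I\cap J=I$.
\end{proof}

\begin{cor}\label{K}
Let $V$ be admissible and let $I$ be the smallest nonzero ideal of $V^\flat$. Let
$K(V)$ be the span of the homogeneous $v\in V$ with $v^\flat\in I$. Then $K(V)$ is a
nonzero $g$-divisible ideal of $V$, and $K(V)\subseteq\widehat J$ for every nonzero
graded ideal $J$ of $V$.
\end{cor}
\begin{proof}
It is a $g$-divisible ideal since $g^\flat=1$. It is nonzero because $\dim V_n$ is
unbounded while $\dim V^\flat/I<\infty$. The last assertion follows from
$I\subseteq J^\flat$ and (\ref{flat}).
\end{proof}

\section{The noncommutative blowups as stabilisers}\label{blowups}

Fix an admissible algebra $R$ of type $\bfx$ and put $\bfh=\bfl-\bfx$, so that
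$\ovl R\ehd B(\bfh)$. Fix also a $\sigma$-orbit $\bbO=\{p_i\mid i\in\Z\}$, numbered so
that $p_{i+1}=\sigma(p_i)$. If $p_i$ has coefficient $a_i$ in a divisor $\bfd$, then
\begin{equation}\label{coeff}
p_i\text{ has coefficient }a_i+a_{i+1}+\dots+a_{i+n-1}\text{ in }[\bfd]_n.
\end{equation}

\subsection{The module $W$}

Every divisor of degree at least 2 is linearly equivalent to an effective divisor
avoiding $\bbO$. Indeed, choose all but two of its points arbitrarily off $\bbO$. The
last two have a prescribed sum in the group $E$, so it is enough to choose one of them
outside two given orbits. This is possible because the infinitely many torsion points
of $E$ lie in distinct orbits.

Taking differences, we see that every divisor is equivalent to one avoiding $\bbO$. So
we may, and do, \emph{choose $t$ so that $\bfh$ avoids $\bbO$}. Let $\OO$ be the ring
of rational functions regular at all the $p_i$, and put $\Gamma=\OO[t,t^{-1};\sigma]$.
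By Lemma~\ref{saturated}, $\ovl R\subseteq B(\bfh)\subseteq\Gamma$.

\begin{lemma}\label{W}
There is a $\Z$-graded right $R$-module $W$ on which $g$ acts injectively, such that
$\ovl W=W/gW$ has a basis $\{e_i\mid i\in\Z\}$ with $\deg e_i=i$ and
\[
e_i\cdot ft^n=f(p_i)\,e_{i+n}\qquad\text{for all }ft^n\in\ovl R_n.
\]
\end{lemma}
\begin{proof}
Let $\CC$ be the set of homogeneous elements of $R$ whose images are units of $\Gamma$.
We claim that each nonzero $b=ft^m\in\Gamma$ satisfies $b\ovl c\in\ovl R$ for some
$c\in\CC$. Choose $\bfd\geq0$ avoiding $\bbO$ with $Z(b)+\bfd^{\sigma^m}\geq0$. For
$n\gg0$ there is a function $u$ such that $Z(ut^n)-\bfd$ is effective and avoids
$\bbO$. Then $ut^n$ is a unit of $\Gamma$, and both $ut^n$ and $b\,ut^n$ lie in
$\ovl R$ by (\ref{Z}). This proves the claim.

Let $a\in R$ be homogeneous and $c\in\CC$. Applying the claim to
$\ovl c^{\,-1}\ovl a$, we can solve $ac'-ca'\in gR$ with $c'\in\CC$ and $a'\in R$
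homogeneous. If $ac'-ca'=g^ma_1$ and $a_1c''-ca''\in gR$, then
\[
ac'c''-c(a'c''+g^ma'')\in g^{m+1}R.
\]
By induction $\CC$ is a right Ore set, consisting of regular elements, in every
$R/g^mR$. Put $R(m)=(R/g^mR)\CC^{-1}$. Then $R(1)=\Gamma$ by the claim, and exactness
of localisation gives exact sequences
$0\to R(m)\xrightarrow{g}R(m+1)\to\Gamma\to0$. Let $\widetilde R$ be the inverse limit,
taken in each degree, of the natural surjections $R(m+1)\to R(m)$. It is a graded ring
with a homomorphism from $R$, the central element $g$ is regular in it, and
$\widetilde R/g\widetilde R=\Gamma$.

Since $p_0$ is equivalent to a divisor avoiding $\bbO$, some $z\in\OO$ has a simple
zero at $p_0$ and no other zero on $\bbO$. Lift it to $\widetilde z\in\widetilde R_0$
and set $W=\widetilde R/\widetilde z\widetilde R$. If $ga=\widetilde zb$ in
$\widetilde R$, then $g$ divides $b$ because $\Gamma$ is a domain, and so
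$a\in\widetilde z\widetilde R$. Thus $g$ acts injectively on $W$. Finally, evaluation
at $p_0$ identifies $\OO/z\OO$ with $\Bbbk$. So the classes $e_i$ of the $t^i$ form a
basis of $\ovl W=\Gamma/z\Gamma$, and the formula follows from
$t^ift^n=f^{\sigma^i}t^{i+n}$.
\end{proof}

\subsection{Lattices and their stabilisers}

\begin{definition}\label{lattice}
A \emph{step set} is a subset $\Sigma\subseteq\Z$ that contains all $i\ll0$ and no
$i\gg0$. If $\chi$ is its characteristic function, put
\[
\bfy_\Sigma=\sum_{i\in\Z}\bigl(\chi(i)-\chi(i+1)\bigr)p_i,
\]
a divisor of degree 1. A \emph{lattice} is a graded $\Bbbk[g]$-submodule
$\Omega\subseteq W$ such that $g$ acts injectively on $W/\Omega$, $\Omega_i=W_i$ for
$i\ll0$, and $\Omega_i\subseteq gW$ for $i\gg0$. Its step set is
$\{i\mid\Omega_i\not\subseteq gW\}$.
\end{definition}

Every step set $\Sigma$ comes from a lattice. Indeed, lift each $e_i$ to $w_i\in W_i$,
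and take $N$ with $\Z_{\leq-N}\subseteq\Sigma$. Repeated division by $g$ shows that
$W=\Bbbk[g]W_{\leq-N}\oplus\bigoplus_{i>-N}\Bbbk[g]w_i$. Omitting the summands with
$i\notin\Sigma$ gives the required lattice.

\begin{prop}\label{stabiliser}
Suppose that $\deg\bfh\geq2$, and let $\Omega$ be a lattice with step set $\Sigma$.
Then
\[
R'=\{r\in R\mid\Omega r\subseteq\Omega\}
\]
is an admissible algebra of type $\bfx+\bfy_\Sigma$.
\end{prop}
\begin{proof}
The graded subalgebra $R'$ is $g$-divisible, since $R$ is and $g$ acts injectively on
$W/\Omega$. For $n\in\Z$ put
\[
\delta(n)=\#\{i\in\Sigma\mid i+n\notin\Sigma\},\qquad
\epsilon(n)=\dim\bigl(\ovl R_n/\ovl{R'}_n\bigr)-\delta(n).
\]
Both are integers, and both vanish for $n\ll0$. We bound $\epsilon$ from each side.

For $i\in\Sigma$ lift $e_i$ to $w_i\in\Omega_i$. For every $m$, the $\Bbbk[g]$-module
$\Omega$ is generated by these $w_i$ together with $\Omega_{\leq m}$. Any given
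$r\in R_n$ maps $\Omega_{\leq m}$ into $\Omega$ when $m\ll0$. Hence
\begin{equation}\label{conditions}
R'_n=\ker\Bigl(R_n\longrightarrow\bigoplus_{i\in\Sigma}(W/\Omega)_{i+n}\Bigr),
\qquad r\longmapsto(w_ir)_i.
\end{equation}
The $\Bbbk[g]$-module $W/\Omega$ is torsionfree and zero in low degrees. So it is free,
with one generator in each degree outside $\Sigma$. The target in (\ref{conditions})
therefore has dimension $\sum_{j\geq0}\delta(n-j\gamma)$. On the other hand,
$g$-divisibility gives
$\dim R_n/R'_n=\sum_{j\geq0}\dim(\ovl R/\ovl{R'})_{n-j\gamma}$. Thus
\begin{equation}\label{upper}
\sum_{j\geq0}\epsilon(n-j\gamma)\leq0\qquad\text{for all }n.
\end{equation}

Now let $n\gg0$. By (\ref{coeff}), $[\bfy_\Sigma]_n=\sum_i(\chi(i)-\chi(i+n))p_i$, and
this is the sum of the $p_i$ with $i\in\Sigma$ and $i+n\notin\Sigma$. In particular
$\delta(n)=n$. If $r\in R'_n$ and $\ovl r=ft^n$, then for each such $i$ we have
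$w_ir\in\Omega_{i+n}\subseteq gW$, so $f(p_i)=0$. Therefore
\begin{equation}\label{lower}
\ovl{R'}_n\subseteq B(\bfh-\bfy_\Sigma)_n.
\end{equation}
The right-hand side has codimension $n$ in $\ovl R_n$. So $\epsilon(n)\geq0$ for
$n\gg0$, with equality exactly when (\ref{lower}) is an equality. By (\ref{upper}),
only finitely many $\epsilon(n)$ can be positive. Hence
$\ovl{R'}\ehd B(\bfh-\bfy_\Sigma)$.

It remains to show that $Q_\gr(R')=Q$. Let $a\in R$ be homogeneous. For $r\in R'_n$, we
have $ar\in R'$ if and only if $w_iar\in\Omega$ for all $i\in\Sigma$. This is automatic
when $w_ia\in\Omega$, which holds for all but finitely many $i\in\Sigma$. The remaining
$i$ impose $O(n)$ linear conditions on $r$, because $\dim(W/\Omega)_n=O(n)$. But
$\dim R'_n=\sum_j\dim\ovl{R'}_{n-j\gamma}$ grows quadratically. So $ar\in R'$ for some
homogeneous $0\neq r\in R'$, and $a\in Q_\gr(R')$.
\end{proof}

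\begin{cor}\label{existence}
Every virtually effective divisor of degree less than $\mu$ is the type of an
admissible algebra.
\end{cor}
\begin{proof}
Let $\bfd$ be such a divisor. Write its restriction to an orbit as $\sum a_ip_i$, and
put $c_i=\sum_{j\geq i}a_j$ and $e=\sum_ja_j$. By (\ref{coeff}), for all $n\gg0$ we
have $c_i\geq c_{i+n}$ for every $i$. As $c_i=e$ for $i\ll0$ and $c_i=0$ for $i\gg0$,
it follows that $0\leq c_i\leq e$. The sets $\Sigma_s=\{i\mid c_i\geq s\}$, for
$1\leq s\leq e$, are step sets, and their characteristic functions add up to
$i\mapsto c_i$. Hence $\sum a_ip_i=\sum_s\bfy_{\Sigma_s}$.

So $\bfd$ is a sum of $\deg\bfd$ divisors of the form $\bfy_\Sigma$, on various orbits.
Start from $\Lambda$, which has type $0$, and apply Proposition~\ref{stabiliser} once
for each of them. The hypothesis $\deg\bfh\geq2$ holds at every step because
$\deg\bfd<\mu$.
\end{proof}

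\section{Classifying $g$-divisible maximal orders}\label{gdiv}

\subsection{Stable lattices}

We first show that an admissible subalgebra of $R$ of strictly smaller growth lies in
one of the stabilisers just constructed.

\begin{prop}\label{stable}
Let $V\subseteq R$ be admissible algebras, with $\ovl R\ehd B(\bfh)$ and with $\ovl V$
as in (\ref{Vbar}). Suppose that $\deg\bfv<\deg\bfh$. Then, for a suitable orbit
$\bbO$, the $R$-module $W$ of Lemma~\ref{W} contains a lattice $\Omega$ with
$\Omega V\subseteq\Omega$.
\end{prop}
\begin{proof}
Choose an orbit $\bbO$ on which $\bfh-\bfv$ has positive degree. Changing $t$ does not
alter $\bfh-\bfv$. So once $\bfh$ avoids $\bbO$, the divisor $\bfv$ has negative degree
on $\bbO$. Put $\bfe_n=[\bfv]_n-\bfc$. Take $N>0$ such that $\ovl V_n=H^0(\bfe_n)t^n$
for $n\geq N$, and such that no $p_i$ with $|i|\geq N$ occurs in $\bfv$ or $\bfc$. By
(\ref{coeff}),
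\begin{equation}\label{signs}
\text{the coefficient of $p_i$ in $\bfe_n$ is }
\begin{cases}
\text{negative}&\text{if }i\leq-N\text{ and }i+n\geq N,\\
\text{zero}&\text{if }i+n\leq-N\text{ or }i\geq N.
\end{cases}
\end{equation}
We prove the following statement by induction on $j\geq0$:
\begin{equation}\tag{$*_j$}
W_iV_n\subseteq g^{j+1}W\qquad\text{whenever }i\leq-N\text{ and }i+n-j\gamma\geq N.
\end{equation}
For $j=0$ this follows from the first line of (\ref{signs}) and Lemma~\ref{W}.

Let $j\geq1$ and assume $(*_{j-1})$. For $i$ and $n$ as in $(*_j)$, a product $wv$ with
$w\in W_i$ and $v\in V_n$ lies in $g^jW$. By $(*_{j-1})$ again, it lies in $g^{j+1}W$
if $w\in gW$ or $v\in gV$. Since $\ovl V=V/gV$, we obtain bilinear maps
\[
\phi:\ovl W_i\times\ovl V_n\longrightarrow\ovl W_{i+n-j\gamma},\qquad
\phi(\ovl w,\ovl v)=\ovl{g^{-j}wv},
\]
and we must show that they vanish. For homogeneous $e\in\ovl W$ and $b,u,c\in\ovl V$,
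associativity gives
\begin{equation}\label{assoc}
\phi(eb,u)\,c=\phi(e,buc)
\end{equation}
whenever the left-hand side is defined.

Fix $i$, $n$ and $u\in\ovl V_n$, and put $s=i+n-j\gamma\geq N$. As $j\neq0$, the points
$p_{i+n}$ and $p_s$ are distinct. Choose a rational function $\theta$, regular at both,
with $\theta(p_{i+n})=0$ and $\theta(p_s)\neq0$. Let $\bfq$ be its divisor of poles.
For $m\gg0$, the second line of (\ref{signs}) and the absence of base points provide
\[
\beta\in H^0\bigl(\bfe_m-\bfq^{\sigma^{m+n}}\bigr)\text{ with }\beta(p_{i-m})\neq0,
\qquad
\kappa\in H^0(\bfe_m-\bfq)\text{ with }\kappa(p_s)\neq0.
\]
The four elements
\[
b=\beta t^m,\qquad b'=\beta\,\theta^{\sigma^{m+n}}t^m,\qquad
c=\kappa\theta\,t^m,\qquad c'=\kappa t^m
\]
lie in $\ovl V_m$, and $buc=b'uc'$. By Lemma~\ref{W}, $e_{i-m}b'=0$, whereas $e_{i-m}b$
is a nonzero multiple of $e_i$ and $e_sc\neq0$. By (\ref{assoc}),
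\[
\phi(e_{i-m}b,u)\,c=\phi(e_{i-m},buc)=\phi(e_{i-m}b',u)\,c'=0.
\]
Since $\phi(e_i,u)\in\Bbbk e_s$, it follows that $\phi(e_i,u)=0$. This proves $(*_j)$.

Now let $\Omega=\{w\in W\mid g^jw\in W_{\leq-N}V\text{ for some }j\geq0\}$. This is a
graded $V$-submodule containing $W_{\leq-N}$, and $g$ acts injectively on $W/\Omega$.
Let $w\in\Omega_s$ with $s\geq N$, say $g^jw\in W_{\leq-N}V$. Then $g^jw\in g^{j+1}W$
by $(*_j)$, so $w\in gW$. Hence $\Omega$ is a lattice.
\end{proof}

\begin{lemma}\label{same growth}
Let $V\subseteq R$ be admissible algebras such that $\dim\ovl R_n/\ovl V_n$ is bounded.
Then $V$ and $R$ are equivalent orders.
\end{lemma}
\begin{proof}
Put $A=V^\flat$ and $A'=R^\flat$, and let $b$ be a bound for
$\dim\ovl R_n/\ovl V_n$. Then the image of $A'\cap H_{\leq n}$ in $A'/A$ has dimension
at most $b(n+1)$. By Corollary~\ref{finite}(3), the algebra $A$ is generated by
$D=A\cap H_{\leq r}$ for some $r$.

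Consider chains $A=M_0\subset M_1\subset\dots\subset M_s\subseteq A'$ in which
$M_i=M_{i-1}+a_iA$ and $\dim M_i/M_{i-1}=\infty$. The image of $a_iD^n$ in
$M_i/M_{i-1}$ increases strictly with $n$, so its dimension exceeds $n$. If all the
$a_i$ lie in $H_{\leq m}$, this gives $sn\leq b(rn+m+1)$ for all $n$. Hence $s\leq br$.

Take such a chain with $s$ maximal. Then $A'/M_s$ is a locally finite right $A$-module.
As $\dim A=\infty$, it is killed by the smallest nonzero ideal $I$ of $A$. Choose
$0\neq c\in A$ with $cM_s\subseteq A$. Then $cA'I\subseteq A$, and $I\subseteq AcA$
gives $IA'I\subseteq A$. By (\ref{flat}), $K(V)\,R\,K(V)\subseteq V$.
\end{proof}

\begin{theorem}\label{envelope}
Every admissible algebra $V$ is contained in, and equivalent to, an admissible algebra
of type $\bfx$ for some divisor $\bfx$.
\end{theorem}
\begin{proof}
Among the admissible algebras $R\supseteq V$ with $\ovl R\ehd B(\bfh)$ for some $\bfh$,
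of which $\Lambda$ is one, choose $R$ with $\deg\bfh$ least. With $\bfv$ and $\bfc$ as
in (\ref{Vbar}), we have $1\leq\deg\bfv\leq\deg\bfh$. If $\deg\bfv<\deg\bfh$, then $V$
lies in the stabiliser of a lattice by Proposition~\ref{stable}, and
Proposition~\ref{stabiliser} contradicts the choice of $R$. So $\deg\bfv=\deg\bfh$.
Then $\dim\ovl R_n/\ovl V_n=\deg\bfc$ for $n\gg0$, and Lemma~\ref{same growth} applies.
\end{proof}

\subsection{Virtual blowups}

An admissible algebra of type $\bfx$ is already close to a maximal order, and the
smallest ideal measures the difference.

\begin{prop}\label{F}
Let $R$ be admissible of type $\bfx$. Put $K=K(R)$ and
\[
F=\{q\in Q\mid KqK\subseteq R\}.
\]
\begin{enumerate}[(1)]
\item $F$ is a $g$-divisible cg subalgebra of $\Lg$ that contains $R$ and is equivalent
to it, and $\ovl F\ehd\ovl R$.
\item Let $d$ be coprime to $\gamma$. Every order in $Q^{(d)}$ that contains $R^{(d)}$
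and is equivalent to it lies in $F^{(d)}$. Consequently $F^{(d)}$ is a maximal order
and $(F\cap\Lambda)^{(d)}$ is a maximal $\Lambda^{(d)}$-order.
\item $\bfx$ is virtually effective, $0\leq\deg\bfx<\mu$, and $F$ is a virtual blowup
of $\Lambda$ at $\bfx$.
\end{enumerate}
\end{prop}
\begin{proof}
(1). Put $B=B(\bfl-\bfx)$. Clearly $F$ is a graded $R$-bimodule containing $R$. Since
$K$ is nonzero and $g$-divisible, it contains a homogeneous unit of $\Lg$. So
$F\subseteq\Lg$, and $F$ is $g$-divisible because $R$ is. The nonzero ideal $\ovl K$ of
$\ovl R$ has finite codimension by Corollary~\ref{finite}(3), so it contains $B_m$ for
$m\gg0$. As $\ovl K\,\ovl F\,\ovl K\subseteq\ovl R\subseteq B$,
Lemma~\ref{saturated} gives $\ovl F\subseteq B$. Thus $\ovl F/\ovl R$ is finite
dimensional. For $n<0$ we get $F_n=gF_{n-\gamma}$, whence
$F_n\subseteq\bigcap_jg^j\Lg=0$. It follows that $F_0=\Bbbk$ and that every $F_n$ is
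finite dimensional.

By Nakayama's lemma $F/R$ is a finitely generated $\Bbbk[g]$-module, and it is
torsionfree. The graded components of $\End_{\Bbbk[g]}(F/R)$ have bounded dimension,
and those of $R$ do not. So the left and right annihilators of $F/R$ in $R$ are nonzero
graded ideals. They are $g$-divisible, so they contain $K$ by Corollary~\ref{K}. That
is,
\begin{equation}\label{KF}
KF\subseteq R\qquad\text{and}\qquad FK\subseteq R.
\end{equation}
Hence $KFFK\subseteq R$, and $F$ is a ring. It is equivalent to $R$ by its definition.

(2). Let $G$ be such an order, say $aGb\subseteq R$ with $a,b\in R$ nonzero and
homogeneous. Then $\nu$ is bounded below on the nonzero homogeneous elements of $G$,
and taking powers shows that $G\subseteq\Lg$. Since $d$ is coprime to $\gamma$, each
homogeneous $r\in R$ has $g^ir\in R^{(d)}\subseteq G$ for some $i\geq0$. Therefore
$aRGRb\subseteq\widehat R=R$, and so $(RaR)\,G\,(RbR)\subseteq R$. By
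Corollary~\ref{K}, $KGK\subseteq\widehat R=R$. Thus $G\subseteq F^{(d)}$. The remaining
assertions follow, because $F^{(d)}$ is equivalent to $R^{(d)}$ by (1).

(3). For $n\gg0$ we have $H^0([\bfl]_n-[\bfx]_n)\subseteq H^0([\bfl]_n)$, and the
smaller linear system has no base points. So $[\bfx]_n\geq0$, and in particular
$\deg\bfx\geq0$. The bound $\deg\bfx<\mu$ is part of Definition~\ref{admissible}.
Conditions (1) and (3) of Definition~\ref{vblowup} have been proved. For condition (2)
take the ideal $K'=FKKF$ of $F$, which lies in $R$ by (\ref{KF}). Its image contains
$\ovl K^2\neq0$, so $F/(K'+gF)$ is finite dimensional by Corollary~\ref{finite}(3).
Hence $F/K'$ is a finitely generated $\Bbbk[g]$-module, and $\GK(F/K')\leq1$.
\end{proof}

\section{Classifying arbitrary maximal orders}\label{arbitrary}

It remains to pass from an arbitrary order to an admissible one.

\begin{prop}\label{reduction}
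Let $d$ be coprime to $\gamma$, and let $U\subseteq\Lambda^{(d)}$ be an order in
$Q^{(d)}$ with $\ovl U\neq\Bbbk$. Put $C=\sum_{i\geq0}g^iU$ and $V=\widehat C$. Then
$V$ is admissible, and $U\subseteq V^{(d)}$ are equivalent orders.
\end{prop}
\begin{proof}
Every homogeneous element of $Q$ is carried into $Q^{(d)}$ by a power of $g$. So
$Q_\gr(C)=Q$, and $V$ is admissible. Choose a homogeneous
$x\in U_{\geq1}\setminus g\Lambda$, and let $X$ and $Y$ be left and right
multiplication by $x$. By Corollary~\ref{finite}(1), $\Lambda$ is a noetherian module
over $P=\Bbbk[g,X,Y]$. Both $C$ and $V$ are $P$-submodules, so $g^rV\subseteq C$ for
some $r$, which we take to be a multiple of $d$.

Consider the ideal $\fa=U_{\geq1}C=CU_{\geq1}$ of $C$. By Theorem~\ref{smallest}, the
descending chain of nonzero ideals $(\fa^m)^\flat$ of $C^\flat$ stabilises. By
(\ref{flat}) there is an $m$ such that every element of $\fa^m/\fa^{m+1}$ is killed by
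a power of $g$. This quotient is also a finitely generated $P$-module killed by $X$ and
$Y$. It is therefore finite dimensional.

Since $\fa^{m+1}=\fa^mU_{\geq1}$, Nakayama's lemma shows that $\fa^m$ is a finitely
generated right $U$-module. So is its direct summand $J=(\fa^m)^{(d)}$, and hence
$cJ\subseteq U$ for some nonzero homogeneous $c\in U$. Finally
$x^mg^rV^{(d)}\subseteq J$, so $cx^mg^rV^{(d)}\subseteq U$.
\end{proof}

\begin{theorem}\label{main}
Let $d$ be coprime to $\gamma$, and let $U$ be a cg maximal $\Lambda^{(d)}$-order with
$\ovl U\neq\Bbbk$. Then $U=(F\cap\Lambda)^{(d)}$, where $F$ is a virtual blowup of
$\Lambda$ at a virtually effective divisor $\bfx$ with $0\leq\deg\bfx<\mu$. The ring
$F^{(d)}$ is the only maximal order that contains $U$ and is equivalent to it.
\end{theorem}
\begin{proof}
Apply Proposition~\ref{reduction}, Theorem~\ref{envelope} and Proposition~\ref{F} in
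turn. They give a chain of equivalent orders
\[
U\subseteq V^{(d)}\subseteq R^{(d)}\subseteq(F\cap\Lambda)^{(d)}\subseteq F^{(d)},
\]
in which $F$ is a virtual blowup of the required kind. As $U$ is a maximal
$\Lambda^{(d)}$-order, the first four terms are equal. The last assertion is then
Proposition~\ref{F}(2).
\end{proof}

\begin{theorem}\label{converse}
Let $\bfx$ be a virtually effective divisor with $\deg\bfx<\mu$. Then there is a
virtual blowup $F$ of $\Lambda$ at $\bfx$ such that, for every $d$ coprime to $\gamma$,
the ring $F^{(d)}$ is a maximal order and $(F\cap\Lambda)^{(d)}$ is a maximal
$\Lambda^{(d)}$-order.
\end{theorem}
\begin{proof}
Combine Corollary~\ref{existence} with Proposition~\ref{F}.
\end{proof}

Taking $\Lambda=S$, where $(\gamma,\mu)=(3,3)$, and then $\Lambda=T$, where
$(\gamma,\mu)=(1,9)$, we obtain Theorems~\ref{main intro} and~\ref{converse intro}. As
in \cite{RSS,Hi}, the noetherian property comes out of the classification.

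\begin{cor}
The algebras $U$, $F\cap\Lambda$ and $F$ of Theorem~\ref{main} are noetherian.
\end{cor}
\begin{proof}
The last two are $g$-divisible, and their factors by $g$ are subalgebras of
$B(\bfl-\bfx)$, so these factors are noetherian by Corollary~\ref{finite}(3). A cg
algebra is noetherian if its factor by a homogeneous central element of positive degree
is \cite[Lemma~8.2]{ATV1}. Finally, $U$ is a direct summand of $F\cap\Lambda$ as a
$U$-bimodule, so it is noetherian as well.
\end{proof}

\section{Examples}\label{examples}

We end by applying the count in Proposition~\ref{stabiliser} to two cases studied in
\cite{Hi}. Here $\Lambda=S$.

\begin{example}[Effective blowups]
Suppose that $\ovl R=B(\bfh)$ in all degrees, with $\deg\bfh\geq2$, and take
$\Sigma=\Z_{\leq0}$. Then $\bfy_\Sigma=p_0$ and $\delta(n)=\max(n,0)$. The inclusion
(\ref{lower}) now holds for all $n\geq0$, so $\epsilon\geq0$ everywhere, and
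(\ref{upper}) forces $\epsilon=0$. Thus $\ovl{R'}=B(\bfh-p_0)$ in all degrees.

Doing this twice gives, for any $p,q\in E$, a $g$-divisible algebra $R''\subseteq S$
with $\ovl{R''}=B(E,\LL(-p-q),\sigma)$. By \cite[Lemma~3.1]{Ro} the latter ring is
generated in degrees at most 3, and hence so is $R''$. In these degrees $R''$ is the
full preimage of $\ovl{R''}$ in $S$. So $R''$ is the algebra $S(p+q)$ of
\cite[Definition~1.3]{Hi}, and we have recovered its $g$-divisibility without any
semicontinuity argument.
\end{example}

\begin{example}[A non-effective divisor]
Take $R=S$, $p=p_0$ and $\Sigma=\Z_{\leq-2}\cup\{0\}$, so that
$\bfy_\Sigma=p-p^\sigma+p^{\sigma^2}$. Here $\delta(2)=2$, $\delta(-1)=1$, and
$\delta(n)=0$ for $n\leq-2$. By (\ref{conditions}), the subspace $R'_2$ of the
6-dimensional space $S_2$ is cut out by $\delta(2)+\delta(-1)=3$ linear conditions.
Only two of these are vanishing conditions at points of $[\bfy_\Sigma]_2$. The third
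involves the action of $S$ on $W/g^2W$. This agrees with \cite[Theorem~1.12]{Hi}, where
the virtual blowup constructed at this divisor has a degree 2 component of dimension 3,
and not the dimension 4 that the divisor alone suggests.
\end{example}

\end{document}
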